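\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CS}{\widehat{\mathrm{CS}}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\heps}{\widehat{\epsilon}}
\newcommand{\bPhi}{\overline{\Phi}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\title{Adaptive Robust Confidence Sets in High Dimensions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Gao, Kane and Luo determined the optimal diameter of a confidence set for a Gaussian mean under an unknown proportion of Huber contamination. They also proved a Statistical Query (SQ) lower bound and gave a matching algorithm. We give a short proof of all three results.

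Both lower bounds come from one explicit density, the standard Gaussian plus a small multiple of a derivative of a wider Gaussian. Its moments match by orthogonality, so no polynomial correction is needed. It gives every term of the minimax rate, and it gives the SQ bound without a general hardness theorem.

The algorithm is analyzed through Gaussian hypercontractivity. A squared Hermite polynomial proves coverage, and the Hahn--Banach theorem supplies the weights that bound the diameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

From $n$ independent draws of $N(\theta,I_d)$, one obtains a confidence ball for $\theta$ with diameter of order $\sqrt{d/n}$. Suppose instead that the data follow the contamination model of \cite{huber1964},
\begin{equation}\label{eq:model}
X_1,\ldots,X_n\overset{iid}{\sim}(1-\epsilon)N(\theta,I_d)+\epsilon Q,
\end{equation}
with $Q$ arbitrary. If $\epsilon$ is known, a ball around the Tukey median has diameter of order $\sqrt{d/n}+\epsilon$ \citep{chen2018}. If one knows only that $\epsilon\le0.05$, much less is possible. \cite{dgkl2026}, abbreviated DGKL below, showed that the optimal diameter at confidence level $1-\alpha$ is then of order
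\begin{equation}\label{eq:rate}
\frac{1}{\sqrt{\log(n/d)}}+\frac{1}{\sqrt{\log(1/\epsilon)}}+\frac{1}{\sqrt{\log(n/\log(1/\alpha))}}.
\end{equation}
They also showed that an SQ algorithm reaching diameter $O(m^{-1/2})$ needs exponentially many queries or tolerance $d^{-\Omega(m)}$. Finally, they gave a linear program that attains \eqref{eq:rate} plus $m^{-1/2}$ with $d^{O(m)}$ samples and time.

This paper reproves these results. The theorems and both confidence procedures are due to DGKL: our Theorems \ref{thm:upper}--\ref{thm:alg} correspond to their Theorems 1, 2, 3 and 5. Their Theorem 4, a population-level motivation for the algorithm, is not needed and is not reproved. Our contribution is the proof of the two lower bounds and the analysis of the algorithm. For the upper bound in Theorem \ref{thm:upper} we only condense their argument.

The original lower bounds use three separate hard instances. The $\epsilon$ term is imported from the one-dimensional theorem of \cite{luo2024}. The other two terms use a truncated Gaussian. The SQ bound uses a truncated density whose moments are repaired by a Legendre expansion, together with the hardness theorem of \cite{dkrs2023}. We replace all three instances by the density $(1+f)\phi$, where $k$ is even and
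\[
f(x)\ \propto\ h_k(\sqrt3\,x/2)\,e^{x^2/8}.
\]
Here $h_k$ is the Hermite polynomial of degree $k$. The first $k-1$ moments of this density are automatically Gaussian. The inequalities we need follow from the fact that the zeros of $h_k$ lie in $[-2\sqrt k,2\sqrt k]$.

The original analysis of the algorithm uses the Legendre construction again, followed by rejection sampling and symmetrization. Its coverage proof requires order statistics and sharp estimates of truncated Gaussian moments. We replace these steps by one lemma on polynomials under a shifted Gaussian, followed by the inequalities of Chebyshev and Hoeffding.

\subsection{Related Work}

\paragraph{Robust Confidence Sets.}
\cite{luo2024} solved the one-dimensional problem and introduced the quantile intervals that DGKL apply along every direction. \cite{wang2026} treat Efron's two-groups model. We know of no proof of the high-dimensional results other than that of DGKL.

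\paragraph{Moment Matching.}
Perturbations by a Hermite polynomial times a Gaussian appear in the lower bounds of \cite{kim2014} for normal mixtures. The observation used here is that a \emph{wider} Gaussian and an \emph{even} degree make the perturbation dominate a shifted Gaussian in both tails. The Legendre correction that we avoid goes back to \cite{dks2017}. Duality is a known way to produce bounded functions with prescribed Gaussian moments \citep{dkpz2021}, and Lemma \ref{lem:poly}(ii) is an instance of it.

\paragraph{Statistical--Computational Tradeoffs.}
Hiding a univariate density in a random direction, and bounding the resulting correlations by a Hermite expansion, is the method of \cite{dks2017}. Our counting argument for SQ algorithms follows \cite{feldman2017}, and we give it in full. Similar tradeoffs for missing data are proved by \cite{dkp2026} and \cite{verchand2026}; the former also use Hermite moments to certify that a pilot estimator is accurate.

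\subsection{Paper Organization}

Section \ref{sec:info} treats the minimax diameter and introduces the hard instance. Section \ref{sec:sq} treats the SQ lower bound, and Section \ref{sec:alg} the algorithm. Appendices \ref{app:info}--\ref{app:alg} contain the complete proofs.

\subsection{Notation and Standard Facts}

Let $\phi$ and $\bPhi$ be the density and upper tail of $N(0,1)$. We write $\bbE_v$ for expectation under $N(v,I_d)$, $P_n$ for the empirical distribution, and $|S|$ for the Euclidean diameter of $S\subset\bbR^d$. The relation $a\lesssim b$ means $a\le Cb$ for a universal $C$. Let $h_0,h_1,\ldots$ be the Hermite polynomials, orthonormal under $N(0,1)$. Their products of total degree at most $k$ form a set $\cH_{k,d}$ of size $\binom{d+k}{k}$. It is an orthonormal basis, under $N(0,I_d)$, of the polynomials of degree at most $k$.

We use three textbook results.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
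\item \emph{Uniform convergence over halfspaces} (\citealp[Section 8.3]{vershynin2018}, with the bounded differences inequality). There is a universal $C_{\rm VC}$ such that, for $n$ independent draws from any $P$ on $\bbR^d$, with probability at least $1-\alpha$ every halfspace $H$ satisfies
\[
|P_n(H)-P(H)|\le\eta:=C_{\rm VC}\sqrt{d/n}+\sqrt{\log(1/\alpha)/n}.
\]
\item \emph{Hermite polynomials} \citep{szego1939,odonnell2014}. We have $h_j'=\sqrt j\,h_{j-1}$. For unit vectors $u,u'$, the expectation $\bbE_0[h_i(u^\top X)h_j(u'^\top X)]$ equals $(u^\top u')^j$ if $i=j$ and $0$ otherwise. The zeros of $h_k$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\ldots,\sqrt{k-1}$. Hence they lie in $[-2\sqrt k,2\sqrt k]$.
\item \emph{Hypercontractivity} \citep[Chapters 9 and 11]{odonnell2014}. For every $v$ and every polynomial $q$ of degree at most $k$, we have $\bbE_vq^4\le9^k(\bbE_vq^2)^2$. H\"older's inequality $(\bbE_vq^2)^3\le(\bbE_v|q|)^2\,\bbE_vq^4$ then gives $(\bbE_vq^2)^{1/2}\le3^k\,\bbE_v|q|$.
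\end{enumerate}

\section{Information-Theoretic Limit}\label{sec:info}

\subsection{Problem Setup}

Let $\cP_{\epsilon,\theta}$ be the set of distributions of the form \eqref{eq:model}. A distribution $P$ belongs to it exactly when $P\ge(1-\epsilon)N(\theta,I_d)$ as measures, so these sets grow with $\epsilon$. A confidence set $\CS$ is \emph{valid} if $P(\theta\in\CS)\ge1-\alpha$ for all $\theta$ and all $P\in\cP_{0.05,\theta}$. For $\epsilon\in[0,0.05]$, the optimal diameter is
\[
r_\alpha(\epsilon,0.05)=\inf\Big\{r\ge0:\ \inf_{\CS\text{ valid}}\ \sup_{\theta}\sup_{P\in\cP_{\epsilon,\theta}}P(|\CS|>r)\le\alpha\Big\}.
\]
Throughout, we put
\[
\beta=\max\Big\{\epsilon,\ \frac dn,\ \frac{\log(1/\alpha)}{n}\Big\},\qquad\rho=\frac1{\sqrt{\log(1/\beta)}}.
\]
Thus $\rho$ is the largest term of \eqref{eq:rate}, and it is within a factor $3$ of the sum.

\subsection{Upper Bound}

Written with tail probabilities instead of quantiles, the confidence set of DGKL is
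\begin{equation}\label{eq:set}
\CS=\left\{\vartheta\in\bbR^d:\ \begin{array}{l}P_n\{x:u^\top(x-\vartheta)\ge t-2/t\}\ge2\bPhi(t)\\[2pt]\text{for all unit }u\text{ and all }t\ge1.6\text{ with }\bPhi(t)\ge\eta\end{array}\right\}.
\end{equation}
Here $\eta$ is as in (F1); DGKL take $C_{\rm VC}=300$.

\begin{Theorem}\label{thm:upper}
There are universal constants $C,C'$ such that the following holds for $\alpha\in(0,1)$ and $n\ge C(d+\log(1/\alpha))$. For all $\epsilon\in[0,0.05]$, all $\theta$ and all $P\in\cP_{\epsilon,\theta}$, with probability at least $1-\alpha$ the set \eqref{eq:set} contains $\theta$ and has diameter at most $C'\rho$.
\end{Theorem}

\subsection{Lower Bound}

\begin{Theorem}\label{thm:lower}
For $\alpha\in(0,1/4)$, $n\ge20(d+\log(1/\alpha))$ and $\epsilon\in[0,0.05]$, we have
\[
r_\alpha(\epsilon,0.05)\ge\rho/600.
\]
\end{Theorem}

We now define the hard instance. Fix an even $k\ge2$, let $x_1,\ldots,x_k$ be the zeros of $x\mapsto h_k(\sqrt3\,x/2)$, and set
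\begin{equation}\label{eq:f}
f(x)=e^{x^2/8-6k}\prod_{j=1}^k\frac{x-x_j}{\sqrt k}.
\end{equation}
For a unit vector $u$, let $f_u(x)=f(u^\top x)$, and let $P_u$ have density $1+f_u$ with respect to $N(0,I_d)$.

\begin{Lemma}\label{lem:hard}
Let $0\le r\le1/(300\sqrt k)$. For all unit vectors $u,u'$, the measure $P_u$ is a probability distribution, and
\[
\text{\rm(i)}\ \ P_u\in\cP_{e^{-2k},0},\qquad
\text{\rm(ii)}\ \ P_u\in\cP_{0.05,ru},\qquad
\text{\rm(iii)}\ \ |\bbE_0[f_uf_{u'}]|\le0.01\,e^{-2k}|u^\top u'|^k.
\]
\end{Lemma}

The reason is that $f$ is tiny on an interval containing all its zeros, nonnegative outside that interval, and eventually larger than $e^{r|x|}$.

By (ii), a valid set must cover $ru$ under $P_u$. By (i), it must also cover $0$ and be small under $P_u$ once $e^{-2k}\le\epsilon$. This gives the $\epsilon$ term of the rate. By (iii), $P_u$ with a random $u$ is hard to tell from $N(0,I_d)$. This gives the other two terms and the SQ bound.

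Below, random directions $u,u'$ are independent and uniform on $\{\pm d^{-1/2}\}^d$. Given $u$, the product $u^\top u'$ is an average of $d$ independent signs. Hence, for $s>0$ and $t\in\bbR$,
\begin{equation}\label{eq:signs}
\bbE_{u'}\,e^{t\,u^\top u'}\le e^{t^2/(2d)},\qquad\bbP_{u'}(|u^\top u'|>s)\le2e^{-ds^2/2}.
\end{equation}

\section{Computational Lower Bounds}\label{sec:sq}

\subsection{Statistical Query Confidence Sets}

In the SQ model \citep{kearns1998}, a query is a measurable function $\psi:\bbR^d\to[-1,1]$. An oracle for $P$ with tolerance $\tau$ assigns to each query a number within $\tau$ of $\int\psi\,dP$. Algorithms may be randomized and may choose their queries adaptively.

\begin{Definition}\label{def:sq}
An SQ confidence set with diameter $r$ at level $\epsilon\in[0,0.05]$ is an algorithm that makes at most $K$ queries and outputs a set $\CS$. For every $\theta$ and every oracle for $P$ with tolerance $\tau$, it must satisfy
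\[
\bbP(\theta\in\CS)\ge0.95\ \text{ if }P\in\cP_{0.05,\theta},\qquad\bbP(|\CS|<r)\ge0.95\ \text{ if }P\in\cP_{\epsilon,\theta}.
\]
\end{Definition}

\subsection{SQ Lower Bounds for Confidence Set Diameter}

\begin{Theorem}\label{thm:sq}
Let $d\ge2$ and $1\le m\le\sqrt d/\log d$. An SQ confidence set with diameter $r\le1/(600\sqrt m)$, at any level $\epsilon\in[0,0.05]$, must have
\[
K>e^{\sqrt d/4}\qquad\text{or}\qquad\tau<d^{-m/8}.
\]
This holds even if the requirements of Definition \ref{def:sq} are imposed only for $\|\theta\|\le1$.
\end{Theorem}

The range of $m$ contains $[1,d^{1/8}]$. DGKL allow any $0<m\le d^c$ for a small constant $c$, and they leave $\theta$ unrestricted. In that form the remaining values $m<1$ need no separate argument, because no algorithm meets the definition for any finite $r$.

Indeed, an oracle that rounds to the nearest multiple of $\tau$ allows at most $T=(2/\tau+3)^K$ outputs for each random seed. Choose $\theta$ uniformly among $\lceil2T\rceil$ points at mutual distance at least $r$. The output then contains $\theta$ and has diameter below $r$ with probability at most $1/2$, whereas the definition demands $0.9$. The computational content therefore lies in the last sentence of Theorem \ref{thm:sq}, and that is the version we prove.

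\subsection{Reduction from Non-Gaussian Component Analysis}

The family $\{P_u\}$ is an instance of non-Gaussian component analysis. Part (iii) of Lemma \ref{lem:hard} shows directly that one query detects very few hidden directions.

\begin{Lemma}\label{lem:query}
Let $k\ge m$ be even, where $1\le m\le\sqrt d/\log d$, and let $\tau\ge d^{-m/8}$. Every query $\psi$ satisfies
\[
\bbP_u\big(|\bbE_0[\psi f_u]|>\tau\big)\le e^{-\sqrt d/4}/40.
\]
\end{Lemma}

\section{A Moment-Matching Algorithm}\label{sec:alg}

\subsection{Population-Level Analysis}

After centering at a pilot estimator, the clean observations follow $N(v,I_d)$, where $v$ is the error of the pilot. The algorithm tries to reweight the sample so that its low-degree moments become those of $N(0,I_d)$. Part (i) of the next lemma shows that this fails when $v$ is large. Part (ii) shows that it succeeds when $v$ is small.

\begin{Lemma}\label{lem:poly}
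Let $v=ru$ with $r\ge0$ and $\|u\|=1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $j\ge1$, the polynomial $p(x)=h_j(u^\top x)^2$ satisfies
\[
\bbE_0p=1,\qquad\bbE_0p^2\le9^j,\qquad\bbE_vp\ge1+jr^2,\qquad\bbE_vp^2\le9^j(\bbE_vp)^2.
\]
\item Let $r\le1$, $k\ge0$ and $\kappa=2r3^k$. There is a function $g$ with $|g|\le\kappa$ such that
\[
\bbE_v[(1+g)q]=\bbE_0q\quad\text{for every polynomial $q$ of degree at most $k$.}
\]
Moreover, $\bbE_vh^2\le1+\kappa$ for every $h\in\cH_{k,d}$.
\end{enumerate}
\end{Lemma}

\subsection{Finite-Sample Algorithm and Theoretical Guarantees}

Let $m>1$ and $n=\lceil d^m\rceil$. (For $m\le1$ we would have $n\le d$, and \eqref{eq:rate} would be undefined.) Let $\htheta$ be a pilot estimator, independent of the sample. We assume that for some constant $C_0$, under every model \eqref{eq:model} with $\epsilon\le0.05$,
\begin{equation}\label{eq:pilot}
\|\htheta-\theta\|\le C_0\Big(\sqrt{d/n}+\epsilon+\sqrt{\log(1/\alpha)/n}\Big)^{0.1}
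\end{equation}
with probability at least $1-\alpha/2$. DGKL assume the same bound with probability at least $1-\alpha/6$.

For $\delta\in(0,1]$, let $m_\delta$ be the largest even integer not exceeding $\min\{\log(1/\delta)/9,\ m/4\}$. For $\delta<1$, let
\[
\cW_{n,\delta}=\Big\{w\in\bbR^n:\ 0\le w_i\le\frac1{n(1-\delta)},\ \sum_iw_i=1\Big\}.
\]
Call $\delta$ \emph{feasible} if $\delta=1$, or if some $w\in\cW_{n,\delta}$ satisfies
\begin{equation}\label{eq:lp}
\Big|\sum_{i=1}^nw_ih(X_i-\htheta)-\bbE_0h\Big|\le2\Big(1+\frac4\alpha\Big)\sqrt{\frac{|\cH_{m_\delta,d}|}{n(1-\delta)}}\qquad\text{for all }h\in\cH_{m_\delta,d},
\end{equation}
where $|\cH_{m_\delta,d}|$ is the number of basis polynomials. Put $\delta_{\min}=4\sqrt{\log(8/\alpha)/n}$. The grid $\Delta$ consists of $1$ and the numbers $\delta_{\min},2\delta_{\min},4\delta_{\min},\ldots$ that are less than $1$.

\medskip
\noindent\textbf{Algorithm 1} (DGKL)\textbf{.} Find the smallest feasible $\heps\in\Delta$. Output the ball $\CS$ centered at $\htheta$ with radius $11/\sqrt{m_{\heps}}$ if $m_{\heps}\ge2$, and with radius $2C_0$ if $m_{\heps}=0$.
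\medskip

The last clause is our only change. The original formula gives an infinite radius when $m_{\heps}=0$, as happens for every $m<8$, so the diameter bound needs such a convention. The algorithm solves $O(\log n)$ linear programs of size $d^{O(m)}$, and hence runs in time $d^{O(m)}$.

\begin{Theorem}\label{thm:alg}
There are a universal constant $C$ and a constant $C'$ depending only on $C_0$ such that the following holds for $\alpha\in(0,1)$, $m>1$ and $n=\lceil d^m\rceil\ge C/\alpha^4$. For all $\epsilon\in[0,0.05]$, all $\theta$ and all $P\in\cP_{\epsilon,\theta}$, the output of Algorithm 1 satisfies
\[
\bbP(\theta\in\CS)\ge1-\alpha,\qquad\bbP\Big(|\CS|\le C'\big(\rho+m^{-1/2}\big)\Big)\ge1-\alpha.
\]
\end{Theorem}

\appendix

\section{Proofs in Section \ref{sec:info}}\label{app:info}

\subsection{Proof of Theorem \ref{thm:upper}}

Take $C$ so large that $\eta\le0.004$, and work on the event in (F1). For $t\ge1.6$,
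\[
\bPhi(t-2/t)=\int_t^\infty\phi(x-2/t)\,dx\ge e^{2-2/t^2}\,\bPhi(t)\ge3.3\,\bPhi(t).
\]
At $\vartheta=\theta$, each empirical probability in \eqref{eq:set} is therefore at least $0.95\cdot3.3\,\bPhi(t)-\eta\ge2\bPhi(t)$. So $\theta\in\CS$.

Now choose $t$ with $\bPhi(t)=\epsilon+\eta$. Then $t\ge1.6$, because $\bPhi(1.6)>0.054$. If $\theta+ru\in\CS$ with $r\ge0$ and $\|u\|=1$, the constraint for $(u,t)$ gives
\[
2\bPhi(t)\le\bPhi(t-2/t+r)+\epsilon+\eta=\bPhi(t-2/t+r)+\bPhi(t).
\]
Hence $r\le2/t$, and $|\CS|\le4/t$. Finally, $\bPhi(t)\ge\phi(t+1)\ge e^{-2t^2}$ for $t\ge1.6$, and $\epsilon+\eta\le\min\{0.054,(C_{\rm VC}+2)\sqrt\beta\}$. Thus $2t^2\ge\log(1/(\epsilon+\eta))\gtrsim\log(1/\beta)$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $k$ be the least even integer with $e^{-2k}\le\beta$, and let $r=1/(300\sqrt k)$. Since $\beta\le0.05$, we have $2\le k\le4\log(1/\beta)$, so $r\ge\rho/600$.

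Suppose that $r_\alpha(\epsilon,0.05)<r$. Then some valid $\CS$ has $P(|\CS|\ge r)\le1.1\alpha$ for all $P\in\cP_{\epsilon,0}$. (The factor $1.1$ allows for the infimum over $\CS$ not being attained.) Let $\cE$ be the event that $0\notin\CS$ or $|\CS|\ge r$. It occurs whenever $ru\in\CS$ for a unit vector $u$. By validity and Lemma \ref{lem:hard}(ii),
\begin{equation}\label{eq:event}
P(\cE)\le2.1\alpha\quad\text{for all }P\in\cP_{\epsilon,0},\qquad P_u(\cE)\ge1-\alpha\quad\text{for all }u.
\end{equation}
If $\beta=\epsilon$, then $P_u\in\cP_{\epsilon,0}$ by Lemma \ref{lem:hard}(i). This contradicts \eqref{eq:event}, since $\alpha<1/4$.

Otherwise $\lambda:=0.01\,ne^{-2k}\le0.01\max\{d,\log(1/\alpha)\}$. Consider the averaged likelihood ratio $L=\bbE_u\prod_{i=1}^n(1+f_u(X_i))$. By Lemma \ref{lem:hard}(iii) and $k\ge2$,
\[
\bbE_0L^2=\bbE_{u,u'}\big(1+\bbE_0[f_uf_{u'}]\big)^n\le\bbE_{u,u'}\,e^{\lambda(u^\top u')^2}.
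\]
If $\lambda\le0.01\log(1/\alpha)$, this is at most $\alpha^{-0.01}$. If $\lambda\le0.01d$, take an independent $Z\sim N(0,1)$ and use \eqref{eq:signs}:
\[
\bbE\,e^{\lambda(u^\top u')^2}=\bbE\,e^{\sqrt{2\lambda}\,Z\,u^\top u'}\le\bbE\,e^{\lambda Z^2/d}=(1-2\lambda/d)^{-1/2}\le1.02.
\]
In both cases $\alpha\,\bbE_0L^2\le0.255$, because $\alpha<1/4$. Now \eqref{eq:event} and the Cauchy--Schwarz inequality give
\[
9/16<(1-\alpha)^2\le\big(\bbE_0[L\mathbf 1_{\cE}]\big)^2\le2.1\alpha\,\bbE_0L^2<0.54,
\]
a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:hard}}

The function $f\phi$ is a multiple of $h_k(y)e^{-y^2/2}$ with $y=\sqrt3\,x/2$. Hence $\int x^jf\phi=0$ for $0\le j<k$. In particular, $P_u$ has total mass one.

By (F2), all $|x_j|\le3\sqrt k$. Since $3+s\le4+s^2/4\le e^{2+s^2/16}$, we obtain
\begin{equation}\label{eq:envelope}
|f(x)|\le e^{x^2/8-6k}\big(3+|x|/\sqrt k\big)^k\le e^{3x^2/16-4k}.
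\end{equation}

(i) For $|x|\le3\sqrt k$, \eqref{eq:envelope} gives $|f(x)|\le e^{-2k}$. For $|x|>3\sqrt k$, the $k$ factors in \eqref{eq:f} have the same sign, so $f(x)>0$ because $k$ is even. Thus $1+f\ge1-e^{-2k}$ everywhere. This proves (i), and shows that $P_u$ is a probability distribution.

(ii) Since $\phi(x-r)/\phi(x)\le e^{r|x|}$, it suffices to show that $1+f(x)\ge0.95\,e^{r|x|}$. For $|x|\le8\sqrt k$,
\[
1+f(x)\ge1-e^{-4}>0.98>0.95\,e^{8/300}\ge0.95\,e^{r|x|}.
\]
For $|x|>8\sqrt k$, each factor in \eqref{eq:f} exceeds $1$ in absolute value, so
\[
f(x)\ge e^{x^2/8-6k}\ge e^{x^2/32}\ge e^{r|x|}.
\]

(iii) By \eqref{eq:envelope},
\[
\int f^2\phi\le e^{-8k}\int e^{3x^2/8}\phi=2e^{-8k}\le0.01\,e^{-2k}.
\]
The moments of $f\phi$ of order below $k$ vanish, so $f=\sum_{j\ge k}c_jh_j$ in $L^2(\phi)$. By (F2),
\[
|\bbE_0[f_uf_{u'}]|=\Big|\sum_{j\ge k}c_j^2(u^\top u')^j\Big|\le|u^\top u'|^k\int f^2\phi,
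\]
which proves (iii). \qed

\section{Proofs in Section \ref{sec:sq}}\label{app:sq}

\subsection{Proof of Theorem \ref{thm:sq}}

Suppose that $K\le e^{\sqrt d/4}$ and $\tau\ge d^{-m/8}$. Let $k$ be the least even integer with $k\ge m$. Then $k\le4m$, so Lemma \ref{lem:hard} applies to $r$. Let $\cE$ again be the event that $0\notin\CS$ or $|\CS|\ge r$.

Give $N(0,I_d)$ its exact oracle. Under it, $\bbP(\cE)\le0.1$. Give $P_u$ the oracle that answers $\bbE_0\psi$ when $|\bbE_0[\psi f_u]|\le\tau$, and answers $\int\psi\,dP_u$ otherwise. This oracle has tolerance $\tau$. Under it, $\bbP(\cE)\ge\bbP(ru\in\CS)\ge0.95$ by Lemma \ref{lem:hard}(ii).

Fix the random seed. The run against $N(0,I_d)$ makes at most $K$ queries, none of which depends on $u$. By Lemma \ref{lem:query} and a union bound, for all but a $1/40$ fraction of the directions $u$, the oracle for $P_u$ gives the same answers to all these queries. The two runs then coincide. Averaging over $u$ and the seed yields $0.95\le0.1+1/40$, a contradiction. Only the means $0$ and $ru$ were used, and both have norm at most $1$. \qed

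\subsection{Proof of Lemma \ref{lem:query}}

Let $s(u)$ be the sign of $\bbE_0[\psi f_u]$ when its absolute value exceeds $\tau$, and let $s(u)=0$ otherwise. We must bound $b=\bbE_u|s(u)|$. Put $F=\bbE_u[s(u)f_u]$, so that $b\tau\le\bbE_0[\psi F]$. Use the Cauchy--Schwarz inequality, then Lemma \ref{lem:hard}(iii), then \eqref{eq:signs} at the threshold $d^{-1/4}$:
\[
b^2\tau^2\le\bbE_0F^2\le0.01\,\bbE_{u,u'}\big[|s(u)s(u')|\,|u^\top u'|^k\big]\le0.01\big(b^2d^{-k/4}+2b\,e^{-\sqrt d/2}\big).
\]
The hypotheses give $\tau^2\ge d^{-m/4}\ge\max\{d^{-k/4},e^{-\sqrt d/4}\}$. Therefore
\[
b\le\tfrac2{99}\,\tau^{-2}e^{-\sqrt d/2}\le e^{-\sqrt d/4}/40,
\]
as claimed. \qed

\section{Proofs in Section \ref{sec:alg}}\label{app:alg}

\subsection{Proof of Lemma \ref{lem:poly}}

(i) The identity $\bbE_0p=1$ is the normalization of $h_j$, and both bounds on $p^2$ are (F3). By Taylor's formula and (F2),
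\[
h_j(z+r)=h_j(z)+r\sqrt j\,h_{j-1}(z)+(\text{a polynomial in $z$ of degree at most }j-2).
\]
The three terms are orthogonal under $N(0,1)$, so $\bbE_vp\ge1+jr^2$.

(ii) The $\chi^2$ divergence between $N(0,I_d)$ and $N(v,I_d)$, in either order, is $e^{r^2}-1\le4r^2$. By the Cauchy--Schwarz inequality, every polynomial $q$ satisfies
\begin{equation}\label{eq:shift}
|\bbE_0q-\bbE_vq|\le2r\min\big\{(\bbE_0q^2)^{1/2},(\bbE_vq^2)^{1/2}\big\}.
\end{equation}
If $\deg q\le k$, the right side is at most $\kappa\,\bbE_v|q|$ by (F3). So $q\mapsto\bbE_0q-\bbE_vq$ is a linear functional of norm at most $\kappa$ on a subspace of $L^1(N(v,I_d))$. By the Hahn--Banach theorem and the duality $(L^1)^*=L^\infty$, it has the form $q\mapsto\bbE_v[gq]$ with $|g|\le\kappa$. For the last claim, apply \eqref{eq:shift} to $q=h^2$, using $\bbE_0h^2=1$ and $\bbE_0h^4\le9^k$. \qed

\subsection{Proof of Theorem \ref{thm:alg}}

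For large $C$, the hypotheses force $d\ge2$, $\beta<1$ and $\delta_{\min}<1$. Condition on $\htheta$, write $\theta-\htheta=v=ru$ with $r\ge0$ and $\|u\|=1$, and put $Y_i=X_i-\htheta$. Let $G_i$ indicate that $X_i$ came from the Gaussian component. The pairs $(G_i,Y_i)$ are i.i.d., $\bbP(G_i=1)=1-\epsilon$, and $Y_i\sim N(v,I_d)$ given $G_i=1$.

\subsubsection{Coverage Analysis}

For each integer $1\le j\le m/8$, let $p_j(x)=h_j(u^\top x)^2$ and $\mu_j=\bbE_vp_j$, and define
\[
\xi_{ij}=G_i\min\{p_j(Y_i)/\mu_j,\ 9^j\}.
\]
We have $\min\{y,T\}\ge y-y^2/(4T)$ for $y\ge0$. With Lemma \ref{lem:poly}(i), this gives $\bbE\xi_{ij}\ge0.95\cdot\frac34>0.7$ and $\bbE\xi_{ij}^2\le9^j$. By Chebyshev's inequality,
\begin{equation}\label{eq:xi}
\frac1n\sum_i\xi_{ij}\ge0.6\qquad\text{for all }1\le j\le m/8,
\end{equation}
except with probability $\sum_j100\cdot9^j/n\le113/\sqrt n\le\alpha/2$. Here we used $9^{m/8}\le2^{m/2}\le\sqrt n$.

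Assume \eqref{eq:pilot} and \eqref{eq:xi}. If $m_{\heps}=0$, then $r\le3^{0.1}C_0\le2C_0$, so $\theta\in\CS$. Otherwise write $\delta=\heps$ and $k=m_\delta=2j$. Then $1\le j\le m/8$ and $\delta\le e^{-18j}$. Let $w\in\cW_{n,\delta}$ satisfy \eqref{eq:lp}. The numbers $1/n-(1-\delta)w_i$ are nonnegative and sum to $\delta$, so
\[
\frac1{\mu_j}\sum_iw_ip_j(Y_i)\ge\sum_i(1-\delta)w_i\xi_{ij}\ge0.6-\delta9^j\ge\frac12.
\]

For a bound in the other direction, let $M=\binom{d+k}{k}$. Since $\bbE_0p_j^2\le9^j$, the coefficients of $p_j$ in the basis $\cH_{k,d}$ have $\ell_1$ norm at most $3^j\sqrt M$. Thus \eqref{eq:lp} gives
\[
\sum_iw_ip_j(Y_i)\le1+\frac{11\cdot3^jM}{\alpha\sqrt n}.
\]
Because $d\ge2$ and $k\le m/4$,
\[
3^jM=3^{k/2}d^k\prod_{i=1}^k\Big(\frac1i+\frac1d\Big)\le\Big(\frac{\sqrt3}2\Big)^k\binom{k+2}2d^k\lesssim d^k\le n^{1/4}.
\]
As $\alpha n^{1/4}\ge C^{1/4}$, we get $\sum_iw_ip_j(Y_i)\le2$ for large $C$. The two bounds show that $1+jr^2\le\mu_j\le4$. Hence $r\le\sqrt{6/k}\le11/\sqrt{m_{\heps}}$, and $\theta\in\CS$. The total failure probability is at most $\alpha$.

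\subsubsection{Diameter Analysis}

Put $\delta_0=\max\{\delta_{\min},4\epsilon,3\sqrt r\}$. We first show that $\heps\le2\delta_0$ with probability at least $1-\alpha/2$. This is trivial if $\delta_0\ge1/2$. Otherwise pick $\delta\in\Delta\cap[\delta_0,2\delta_0)$; it suffices to show that $\delta$ is feasible.

Let $k=m_\delta$ and $M=\binom{d+k}k$. Since $3^k\le1/\delta$ and $r\le\delta^2/9$, Lemma \ref{lem:poly}(ii) applies with $\kappa\le\delta/4$. With its function $g$, define
\[
a_i=G_i\big(1+g(Y_i)\big)\in[0,1+\delta/4],\qquad w_i=a_i\Big/\sum_la_l.
\]
As $\epsilon\le\delta/4$, Hoeffding's inequality gives $\sum_iG_i\ge n(1-\delta/2)$, except with probability $e^{-n\delta^2/8}\le\alpha^2/64$. On this event,
\[
\sum_ia_i\ge n(1-\delta/4)(1-\delta/2)\ge n\max\{(1+\delta/4)(1-\delta),\ 3/8\},
\]
so $w\in\cW_{n,\delta}$.

For nonconstant $h\in\cH_{k,d}$, Lemma \ref{lem:poly}(ii) gives
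\[
\bbE[a_ih(Y_i)]=(1-\epsilon)\,\bbE_0h=0,\qquad\bbE[a_i^2h(Y_i)^2]\le(5/4)^3<2.
\]
By Chebyshev's inequality and a union bound, $|\sum_ia_ih(Y_i)|\le3\sqrt{nM}/\alpha$ for all such $h$, except with probability $2\alpha^2/9$. Dividing by $\sum_ia_i\ge3n/8$ gives $|\sum_iw_ih(Y_i)|\le(8/\alpha)\sqrt{M/n}$, which implies \eqref{eq:lp}. For $h=1$, \eqref{eq:lp} is automatic. So $\delta$ is feasible, except with probability $\alpha^2/64+2\alpha^2/9\le\alpha/2$.

It remains to bound the radius. We have $\delta_{\min}\le8\sqrt\beta$ and $\epsilon\le\beta$, and \eqref{eq:pilot} gives $r\le C_0(3\sqrt\beta)^{0.1}$. With probability at least $1-\alpha$, therefore, $\heps\le C_1\beta^{1/40}$. By the definition of $m_{\heps}$, this implies
\[
\min\{\log(1/\beta),\,m\}\le C_2(m_{\heps}+1).
\]
The radius of $\CS$ is at most $C_3(m_{\heps}+1)^{-1/2}$ in both cases of Algorithm 1. Here $C_1,C_2,C_3$ depend only on $C_0$. Hence $|\CS|\le C'(\rho+m^{-1/2})$. \qed

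\end{document}
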